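\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sJ}{\mathsf J}
\newcommand{\finish}{\hfill$\square$\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The Conformal Yang-Mills Energy Is Unbounded Below]{The Conformal
Yang-Mills Energy Is Unbounded Below in Dimensions Eight and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each even dimension $n$, the logarithmic term in the Yang-Mills action of
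a Poincar\'e metric defines a conformally invariant energy for connections.
We ask whether it keeps the lower bounds of the four-dimensional Yang-Mills
energy. For $n\geq 8$ and any compact group with nonabelian Lie algebra, we
prove that it takes every real value, on every bundle over every closed
conformal manifold. On $S^6$ the energy is nonnegative, but its infimum on a
nontrivial $\SU(m)$-bundle lies between two positive constants which do not
depend on the bundle.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{intro}

The Yang-Mills energy $\int_M|F_A|^2$ of a connection $A$ over a closed
Riemannian manifold $M$ is conformally invariant when $M$ has dimension four.
Its variational theory in that dimension rests on two inequalities. The energy
is nonnegative, and on an $\SU(m)$-bundle it is at least $8\pi^2|c_2|$, with
equality for instantons \cite{BPST}.

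A conformally invariant substitute for this energy exists in every even
dimension $n\geq 6$. An intrinsic formula for $n=6$ was given in \cite{GPS},
and the general case was obtained in \cite{GLWZ} from the Poincar\'e metric of
\cite{FG}. For abelian connections it is the quadratic form of the
Branson-Gover operator on 1-forms \cite{BG}. Yang-Mills connections on
Einstein manifolds are critical points, and the tractor connection is critical
exactly when the ambient obstruction tensor vanishes \cite{BGKW}. Further
critical points, and some strict local minima, were found in \cite{J}. Before
one can look for solutions by minimization, one has to know whether the energy
is bounded below. As far as we know, this has not been decided for nonabelian
connections in any dimension $n\geq 8$. The purpose of this paper is to show
that the answer is negative in all of these dimensions.

We first recall the definition; formulas are given in \S\ref{background}. Let
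$(M,c)$ be a closed conformal manifold of Riemannian signature and even
dimension $n=2N+4\geq 4$. Let $G$ be a compact Lie group, with an invariant
inner product on its Lie algebra $\fg$, and fix a principal $G$-bundle over
$M$. All connections are smooth. A metric $g\in c$ determines a Poincar\'e
metric $g_+=r^{-2}(dr^2+g_r)$ on a collar $M\times(0,r_0)$. A connection $A$
has an extension $\mathbf A$ which solves the Yang-Mills equation for $g_+$ to
the highest order compatible with smoothness at $r=0$. As
$\epsilon\rightarrow 0$,
\begin{equation}\label{expansion}
\int_{r>\epsilon}|F_{\mathbf A}|^2\,dv_{g_+}
=\sum_{k=0}^{N-1}\alpha_k\,\epsilon^{2k-2N}
+(-1)^N\cE(A)\log\frac1\epsilon+O(1).
\end{equation}
The number $\cE(A)$ depends only on $c$ and $A$ \cite{GLWZ}, and we call it
the conformal Yang-Mills energy. The sign is chosen so that its leading term
is a positive multiple of $\int_M|\nabla^NF_A|^2$. For $n=4$ it is the usual
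Yang-Mills energy.

We can now state the main theorem.

\begin{theorem}\label{main}
Suppose that $n\geq 8$ is even and that $\fg$ is nonabelian. Let $A_0$ be a
connection and $U\subset M$ a nonempty open set. Then every real number is
equal to $\cE(A)$ for some connection $A$ which agrees with $A_0$ outside $U$.
If $l\geq 0$ is an integer, $p\geq 1$ and $(l+1)p<n$, then $A$ can be chosen
arbitrarily close to $A_0$ in $W^{l,p}$.
\end{theorem}

Thus $\cE$ has no minimizer on any bundle, and it cannot be bounded below in
terms of characteristic numbers. Nor does it have a local minimum in the
$W^{N,2}$ topology. By contrast, the local minima of
\cite[Proposition 3.4]{J} minimize $\cE$ in a $W^{N+1,2}$-neighborhood within
the Coulomb slice; that space has $(l+1)p=n$.

On the sphere we obtain a complete answer.

\begin{corollary}\label{sphere}
The conformal Yang-Mills energy on a $G$-bundle over the standard conformal
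sphere $S^n$, $n\geq 4$ even, is bounded below if and only if $n\leq 6$ or
$\fg$ is abelian.
\end{corollary}
\noindent
The energy is known to be nonnegative in the cases listed; see \eqref{S6} and
\eqref{abeliansphere} below. Theorem~\ref{main} covers all of the others.

The integral $\int_M|F_A|^{n/2}$ is also conformally invariant, and it
measures exactly how negative $\cE$ can be.

\begin{theorem}\label{rate}
Suppose that $n\geq 8$ is even and that $\fg$ is nonabelian. There are
constants $C_1,C_2>0$ such that, for all sufficiently large $\Lambda$,
$$
-C_1\Lambda\;\leq\;
\inf\Big\{\cE(A):\int_M|F_A|^{n/2}\,dv_g\leq\Lambda\Big\}
\;\leq\;-C_2\Lambda .
$$
\end{theorem}
\noindent
Consequently $\cE+\beta\int_M|F_A|^{n/2}$ is bounded below when the constant
$\beta$ is large, and unbounded below when $\beta>0$ is small.

This leaves the possibility of a topological bound in dimension six. For
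$m\geq 3$, the $\SU(m)$-bundles over $S^6$ are classified by the integer
$\int\ch_3=\frac12\int c_3$, which can take any value. We use the inner
product $-\tr(XY)$ on $\su(m)$.

\begin{theorem}\label{six}
There is a constant $\epsilon_0>0$ such that, for every $m\geq 3$ and every
nontrivial $\SU(m)$-bundle over $S^6$,
$$
\epsilon_0\leq\inf_A\cE(A)\leq 16\pi^3 .
$$
\end{theorem}
\noindent
So the energy on $S^6$ detects whether the bundle is trivial, but it admits no
lower bound which tends to infinity with $|c_3|$. We do not determine the
infimum or decide whether it is attained.

The closest antecedents of Theorem~\ref{main} concern the higher Willmore
energy, which is defined in the same way from the area of minimal
submanifolds. For four-dimensional submanifolds, Graham and Reichert \cite{GR}
showed in examples that it is unbounded below, and that a quartic correction
makes it nonnegative. Martino \cite{M} proved unboundedness for every closed
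hypersurface in $\R^5$, by truncating a noncompact model and taking connected
sums. Our argument also truncates a model and inserts it into $M$.

The difficulty is to find a model which works for every $N$. Jiang
\cite[Theorem 2.1]{J} computed the Hessian of $\cE$ at a Yang-Mills connection
on an Einstein manifold. On flat space it is a multiple of the $(N+1)$-st
power of the Yang-Mills Hessian, so an unstable Yang-Mills field gives a
negative direction only if $N$ is even. We use instead an abelian connection
with a nonzero constant current. We perturb it by the unstable mode which
Nielsen and Olesen \cite{NO} found in a constant magnetic field. In a limit,
the Hessian on this mode is the characteristic polynomial of a symmetric
tridiagonal matrix, which changes sign for every $N$. On a ball of radius $R$,
repeating the perturbation lowers the energy by a multiple of $R^{n-1}$, while
truncating the model costs $O(R^6)$. The first term dominates precisely when
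$n\geq 8$.

The formulas for $\cE$ which we need are collected in \S\ref{background}.
Theorem~\ref{main} and the upper bound in Theorem~\ref{rate} are proved in
\S\ref{unbounded}. The lower bound in Theorem~\ref{rate}, and
Theorem~\ref{six}, are proved in \S\ref{lower}.

\section{Poincar\'e Metrics and Connections}\label{background}

The material in this section is known. We refer to \cite{FG} for Poincar\'e
metrics and to \cite{GLWZ} for the extension of connections. The recursion and
the first variation in the Einstein case can also be found in \cite[\S2]{J}.

Our norm on 2-forms is $|F|^2=\sum_{i<j}|F_{ij}|^2$ in an orthonormal frame.
The formal adjoint of $d_A$ is denoted $\delta_A$, and $\nabla$ is the
connection $A$ coupled to the Levi-Civita connection. We write $[\rho^k]$ for
the coefficient of $\rho^k$ in a power series.

Through order $n-2$, the Taylor series of $g_r$ is even in $r$ and its
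coefficients are natural tensors of $g$. We set $\rho=-r^2$ and write this
Taylor polynomial as $g_\rho=g+\rho\sP+\cdots$, where $\sP$ is the Schouten
tensor. In a gauge in which its $dr$ component vanishes, $\mathbf A$ is a
family of connections on $M$, and the integrand of \eqref{expansion} is
$$
r^{3-n}\big(|\partial_r\mathbf A|^2_{g_r}+|F|^2_{g_r}\big)\,dv_{g_r}\,dr,
$$
where $F$ is the curvature along $M$. The tangential part of the Yang-Mills
equation has indicial roots $0$ and $n-2$. Below order $r^{n-2}$ its solution
is therefore a polynomial
$$
A_\rho=A+a_1\rho+\cdots+a_N\rho^N .
$$
Let $F_\rho$ be the curvature of $A_\rho$, let $\delta_\rho$ be the adjoint of
$d_{A_\rho}$ with respect to $g_\rho$, and denote $\partial_\rho$ by a prime.
The equation reads
$$
4NA_\rho'-4\rho A_\rho''=\delta_\rho F_\rho+4\rho\,\Theta_\rho A'_\rho
\quad\bmod\rho^N,
\qquad
\Theta_\rho=\tfrac12\tr(g_\rho^{-1}g'_\rho)-g'_\rho g_\rho^{-1}.
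$$
It determines the $a_k$ successively by
\begin{equation}\label{recursion}
\omega_ka_k=[\rho^{k-1}]\big(\delta_\rho F_\rho
+4\rho\,\Theta_\rho A'_\rho\big),
\qquad \omega_k=4k(N+1-k),\qquad 1\leq k\leq N.
\end{equation}
Extracting the logarithmic term of \eqref{expansion} gives
$\cE(A)=\int_Me_g(A)\,dv_g$, where
\begin{equation}\label{density}
e_g(A)\,dv_g=[\rho^N]\Big(\big(|F_\rho|^2_{g_\rho}
-4\rho|A'_\rho|^2_{g_\rho}\big)\,dv_{g_\rho}\Big).
\end{equation}
Three properties of the density can be read off from \eqref{recursion} and
\eqref{density}.
\begin{enumerate}
\item[(1)] It is natural and gauge invariant. In a local trivialization it is
a polynomial in a finite jet of $A$, with coefficients depending smoothly on a
finite jet of $g$.
\item[(2)] It vanishes on any open set on which $A$ is flat.
\item[(3)] $e_g(A)\,dv_g$ is unchanged when $g$ is multiplied by a positive
constant.
\end{enumerate}

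If $n=6$, then $a_1=\frac14\delta_AF$, and we recover the formula of
\cite{GPS}:
\begin{equation}\label{E6}
4\,\cE(A)=\int_M\Big(|\delta_AF|^2+2\sJ|F|^2
-4\sP^{ij}\langle F_{ik},F_j{}^k\rangle\Big)dv_g,\qquad \sJ=\tr_g\sP .
\end{equation}
For any metric of curvature $1$ in the standard conformal class on $S^6$, this
becomes
\begin{equation}\label{S6}
4\,\cE(A)=\int_{S^6}\big(|\delta_AF|^2+2|F|^2\big)\,dv_g .
\end{equation}
If $\fg$ is abelian, then every $G$-bundle over $S^n$ is trivial and $\cE$ is
a quadratic form. On the unit sphere it is
\begin{equation}\label{abeliansphere}
\cE(A)=c_N\int_{S^n}\Big\langle\delta d\prod_{k=1}^N
\big(\delta d+k(2N+1-k)\big)A,\,A\Big\rangle dv_g\geq 0
\end{equation}
by \cite[Theorem 2.1]{J}. Here and below,
$c_N=(\omega_1\cdots\omega_N)^{-1}$.

On Euclidean space $\R^n$ we have $g_\rho=g$ and $\Theta_\rho=0$. We regard a
connection as a $\fg$-valued 1-form and drop the subscript from $e_g$. The
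energy $\cE(A)$ is defined when $A$ has compact support. If $A$ is arbitrary
and $W$ has compact support, we can still form
$$
\cE(A;W)=\int_{\R^n}\big(e(A+W)-e(A)\big)\,dx .
$$
Its first variation is
\begin{equation}\label{variation}
\frac{d}{ds}\cE(A;sW)=2\int_{\R^n}\langle\cO(A+sW),W\rangle\,dx,
\qquad \cO(A)=[\rho^N]\,\delta_\rho F_\rho .
\end{equation}
Indeed, let $W_\rho=\sum_{k=0}^N W_k\rho^k$, with $W_0=W$, be the induced
variation of $A_\rho$. The variation of the integral of \eqref{density} is
twice the integral of
$$
\sum_{k=0}^N\big\langle[\rho^{N-k}]\delta_\rho F_\rho,W_k\big\rangle
-\sum_{k=1}^N\omega_{N+1-k}\langle a_{N+1-k},W_k\rangle ,
$$
and the terms with $k\geq 1$ cancel by \eqref{recursion}.

Suppose in particular that $A=aT$, where $T\in\fg$ is a unit vector and $a$ is
a real 1-form of compact support. Then
$a_k=(\omega_1\cdots\omega_k)^{-1}(\delta d)^ka\,T$, so \eqref{variation}
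gives
\begin{equation}\label{abelian}
\cE(aT)=c_N\int_{\R^n}\langle(\delta d)^{N+1}a,a\rangle\,dx .
\end{equation}
By the Fourier transform, this is positive unless $da=0$.

\section{Unboundedness}\label{unbounded}

A nonabelian compact Lie algebra contains a copy of $\su(2)$. Choose a basis
$T,X,Y$ of it with
$$
[T,X]=Y,\qquad [X,Y]=T,\qquad [Y,T]=X .
$$
After multiplying the inner product by a positive constant, we may assume that
this basis is orthonormal. If $A$ takes values in $\su(2)$, then so does
$A_\rho$, and its energy does not depend on the ambient algebra $\fg$. We will
deduce Theorem~\ref{main} from the following statement about Euclidean space.

\begin{theorem}\label{euclid}
If $n\geq 8$ is even, there is a compactly supported $\su(2)$-valued 1-form
$A_-$ on $\R^n$ such that $\cE(A_-)<0$.
\end{theorem}

Assume Theorem~\ref{euclid} for the moment. Choose a coordinate ball in $U$
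and a trivialization over it. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near
the origin, and set $A_1=(1-\chi(x/t))A_0$ for small $t>0$. Then $A_1$
vanishes on a smaller ball $U'$, and
$\|A_1-A_0\|_{W^{l,p}}=O(t^{n/p-l})$. Fix $t$ so that this norm is as small as
required.

Choose distinct points $p_1,\ldots,p_\nu\in U'$. Let $\phi_i$ be the affine
map from $\R^n$ to the coordinate space which sends $0$ to $p_i$ and is an
isometry there, and put $\phi_{i,\epsilon}(x)=\phi_i(\epsilon x)$. For small
$\epsilon$ the forms $(\phi_{i,\epsilon})_*A_-$ have disjoint supports in
$U'$. Set
$$
A^\epsilon=A_1+\sum_{i=1}^\nu(\phi_{i,\epsilon})_*A_- .
$$
The metrics $\epsilon^{-2}\phi_{i,\epsilon}^*g$ converge smoothly on compact
sets to the Euclidean metric. Properties (1)--(3) of the density imply that
\begin{equation}\label{insert}
\lim_{\epsilon\rightarrow 0}\cE(A^\epsilon)=\cE(A_1)+\nu\,\cE(A_-).
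\end{equation}
Also $\|A^\epsilon-A_1\|_{W^{l,p}}=O(\epsilon^{n/p-l-1})$ for fixed $\nu$, and
this tends to zero if $(l+1)p<n$.

It follows that $\cE$ is unbounded below on the set of connections which agree
with $A_0$ outside $U$ and lie in a given $W^{l,p}$-ball about $A_0$. It is
also unbounded above there, since $A_-$ can be replaced by a form $aT$ with
positive energy \eqref{abelian}. The set is convex and $\cE$ is continuous on
line segments, so $\cE$ takes every real value on it. This proves
Theorem~\ref{main}.

The analog of \eqref{insert} holds for $\int|F|^{n/2}$, for the same reasons.
So each inserted copy of $A_-$ raises this integral by a fixed amount and
lowers $\cE$ by a fixed amount, up to errors which vanish with $\epsilon$.
Taking $\nu$ to be the integer part of a small multiple of $\Lambda$ gives the
upper bound in Theorem~\ref{rate}.

\bigskip
\noindent
{\it Proof of Theorem~\ref{euclid}}.
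Call the first four coordinates $x_1,x_2,y,z$. For constants $B,\kappa>0$ to
be chosen, consider the abelian connection
\begin{equation}\label{model}
A=aT,\qquad a=Bx_1\,dx_2+\Big(\kappa+\frac{y^2}{2\kappa}\Big)dz .
\end{equation}
Its current is $\delta da=-\kappa^{-1}dz$, which is constant. Since
$\omega_1=4N$, the recursion \eqref{recursion} gives
$a_1=-(4N\kappa)^{-1}dz\,T$ and $a_k=0$ for $k\geq 2$. Thus $A_\rho=a_\rho T$,
where
$$
a_\rho=Bx_1\,dx_2+v_\rho\,dz,\qquad
v_\rho=\kappa+\frac{1}{2\kappa}\Big(y^2-\frac{\rho}{2N}\Big).
$$
The current of $A_\rho$ is independent of $\rho$, so $\cO(A)=0$.

We begin by computing the linearization $\cO'(A)$ on a special class of
variations. Identify the span of $X$ and $Y$ with $\C$ in such a way that
$\operatorname{ad}T$ is multiplication by $i$. The covariant derivative of
$A_\rho$ on $\C$-valued functions is $D=d+ia_\rho$. Put $f=da_\rho$. The
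linearization of the Yang-Mills operator at $A_\rho$ preserves $\C$-valued
1-forms, and acts on them by
\begin{equation}\label{jacobi}
(\cL_\rho W)_j=-D^kD_kW_j+D_j(D^kW_k)+2i\,f_{kj}W^k .
\end{equation}
Differentiating \eqref{recursion} and the definition of $\cO$, we obtain
\begin{equation}\label{linear}
\omega_kW_k=[\rho^{k-1}]\,\cL_\rho W_\rho\quad(1\leq k\leq N),\qquad
\cO'(A)W=[\rho^N]\,\cL_\rho W_\rho .
\end{equation}
In \eqref{linear}, as in \S\ref{background}, $W_k$ denotes the coefficient of
$\rho^k$ in $W_\rho$. We see that $\cO'(A)$ is a linear differential operator
whose coefficients are polynomials in $x_1$ and $y$.

For a real function $u(y)$, define
$$
\Phi(u)=e^{-Bx_1^2/2}\,u(y)\,(dx_1-i\,dx_2).
$$
The dependence on $(x_1,x_2)$ is that of the Nielsen-Olesen mode. We evaluate
the three terms of \eqref{jacobi} on $\Phi(u)$. The divergence vanishes,
because $D_1-iD_2$ annihilates $e^{-Bx_1^2/2}u(y)$. The last term is
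$-2B\,\Phi(u)$, because $f_{12}=B$ and the only other independent nonzero
component of $f$ is $f_{yz}$. The first term is $\Phi(Bu-u''+v_\rho^2u)$,
because $e^{-Bx_1^2/2}$ is an eigenfunction of $-\partial_1^2+B^2x_1^2$ with
eigenvalue $B$. Hence
$$
\cL_\rho\Phi(u)=\Phi(H_\rho u),\qquad H_\rho=-\partial_y^2+v_\rho^2-B .
$$
It follows from \eqref{linear} that $\cO'(A)\Phi(u)=\Phi(Ku)$. Here the
ordinary differential operator $K$ is defined by setting
$u_\rho=\sum_{k=0}^Nu_k\rho^k$ and
\begin{equation}\label{K}
u_0=u,\qquad \omega_ku_k=[\rho^{k-1}]H_\rho u_\rho,\qquad
Ku=[\rho^N]H_\rho u_\rho .
\end{equation}

We claim that $B$ and $\kappa$ can be chosen so that
\begin{equation}\label{negative}
\int_\R u\,Ku\,dy<0\qquad\text{for }u=e^{-y^2/2}.
\end{equation}
Let $\mu\in\R$ and take $B=\kappa^2+1-\mu$, which is positive for large
$\kappa$. Then
$$
H_\rho=(-\partial_y^2+y^2-1)+\mu-\frac{\rho}{2N}
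+\frac1{4\kappa^2}\Big(y^2-\frac\rho{2N}\Big)^2 .
$$
For fixed $\mu$, the integral in \eqref{negative} is therefore a polynomial in
$\kappa^{-2}$. To find its constant term, delete the last summand of $H_\rho$.
Since $-\partial_y^2+y^2-1$ annihilates $u$, the solution of \eqref{K} is then
$$
u_k=\frac{q_k(\mu)}{\omega_1\cdots\omega_k}\,u,\qquad
Ku=c_N\,q_{N+1}(\mu)\,u,
$$
where
$$
q_0=1,\qquad q_1=\mu,\qquad
q_{k+1}=\mu\,q_k-\frac{\omega_k}{2N}\,q_{k-1}\quad(1\leq k\leq N).
$$
This recursion says that $q_{N+1}(\mu)=\det(\mu I-Z)$, where $Z$ is the real
symmetric tridiagonal matrix of size $N+1$ with zero diagonal and with
off-diagonal entries $(\omega_k/2N)^{1/2}$. These entries are nonzero, so an
eigenvector of $Z$ is determined by its first component. Thus the eigenvalues
of $Z$ are real and simple, and $q_{N+1}(\mu)<0$ when $\mu$ lies between the
two largest. Fix such a $\mu$. Then \eqref{negative} holds for all large
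$\kappa$. From now on $\kappa$ and $B$ are fixed as well.

Next we localize the variation. Let $x'$ denote the $n-2$ coordinates other
than $x_1$ and $y$. Take a nonzero real $\psi\in C_c^\infty(\R^{n-2})$ and put
$V_\ell=\psi(x'/\ell)\,\Phi(u)$. In $\cO'(A)V_\ell$, each term in which a
derivative falls on $\psi$ is bounded by $\ell^{-1}$ times a rapidly
decreasing function of $(x_1,y)$. Hence, as $\ell\rightarrow\infty$,
$$
\int_{\R^n}\langle\cO'(A)V_\ell,V_\ell\rangle\,dx
=2\ell^{n-2}\,\|\psi\|^2_{L^2}\int_\R e^{-Bx_1^2}dx_1\int_\R u\,Ku\,dy
+O(\ell^{n-3}).
$$
Fix $\ell$ so that this is negative. The form $V_\ell$ is in the Schwartz
class and $\cO'(A)$ has polynomial coefficients. So the integral is still
negative for a compactly supported form $V$ which is close enough to $V_\ell$
in the Schwartz topology. Since $\cO(A)=0$, equation \eqref{variation} shows
that $s\mapsto\cE(A;sV)$ has vanishing first derivative and negative second
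derivative at $s=0$. Taking $W=sV$ with $s\neq 0$ small, we obtain a compactly
supported $\C$-valued 1-form with
\begin{equation}\label{gain}
\cE(A;W)=-\eta<0 .
\end{equation}

The connection $A$ is invariant up to gauge under translations parallel to the
hyperplane $y=0$. In fact, if $h$ lies in this hyperplane and
$\tau_h(x)=x+h$, then $\tau_h^*a=a+d(Bh_1x_2)$. The gauge transformation
$\exp(Bh_1x_2T)$ therefore carries $\tau_h^*(A+W)$ to $A+W^h$, where
$$
W^h=e^{iBh_1x_2}\,\tau_h^*W .
$$
By property (1), $\cE(A;W^h)=-\eta$. Let $\Gamma\cong\Z^{n-1}$ be a lattice in
the hyperplane, so sparse that the forms $W^h$, $h\in\Gamma$, have disjoint
supports. Let $\Gamma_R$ consist of those $h\in\Gamma$ for which the support
of $W^h$ lies in the open ball $|x|<R$. There is $\gamma>0$ such that
$\#\Gamma_R\geq\gamma R^{n-1}$ for all large $R$.

Finally, let $\chi\in C_c^\infty(\R^n)$ equal $1$ on the unit ball, and set
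$$
A^R=\chi(x/R)\,A+\sum_{h\in\Gamma_R}W^h .
$$
This form has compact support. By locality of the density and \eqref{gain},
$$
\cE(A^R)=\cE\big(\chi(x/R)A\big)-\eta\,\#\Gamma_R .
$$
The components of $a$ are polynomials of degree at most two. So for $R\geq 1$
the derivatives of order $j$ of $\chi(x/R)a$ are $O(R^{2-j})$, and they are
supported in a set of volume $O(R^n)$. By \eqref{abelian},
$$
\cE\big(\chi(x/R)A\big)=O\big(R^n\cdot R^{-2N}\cdot R^2\big)=O(R^6).
$$
Thus $\cE(A^R)\leq CR^6-\eta\gamma R^{n-1}$. Since $n-1\geq 7$, we can take
$A_-=A^R$ for any sufficiently large $R$.
\finish

\section{Lower Bounds}\label{lower}

We first complete the proof of Theorem~\ref{rate}. Its lower bound is a
consequence of the inequality
\begin{equation}\label{garding}
\cE(A)\geq\frac{c_N}{2}\,\|\nabla^NF\|_{L^2}^2
-C\Big(1+\int_M|F|^{n/2}\,dv_g\Big),
\end{equation}
in which $C$ is independent of $A$.

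\bigskip
\noindent
{\it Proof of \eqref{garding}}.
By a monomial of type $(k,s)$ we mean a multilinear expression in
$\nabla^{s_1}F,\ldots,\nabla^{s_k}F$, with $s_1+\cdots+s_k=s$, whose
coefficients are smooth and independent of $A$. Its weight is $s+2k$.

We have
$$
F_\rho=F+\sum_j\rho^jd_Aa_j+\frac12\sum_{i,j}\rho^{i+j}[a_i\wedge a_j].
$$
Induction in \eqref{recursion} shows that $a_j$ is the sum of
$$
(\omega_1\cdots\omega_j)^{-1}(\delta_Ad_A)^{j-1}\delta_AF
$$
and of monomials of weight at most $2j+1$ which either have $k\geq 2$ or have
smaller weight. Consequently $e_g(A)$ is a sum of monomials with $k\geq 2$ and
weight at most $n$. Call such a monomial of lower order if $s<2N$. This is
automatic when $k\geq 3$.

The terms which are not of lower order come from the displayed part of the
$a_j$ and from $g_0=g$. Since $\delta_A$ is adjoint to $d_A$, their integral
is a universal constant times $\int\langle(d_A\delta_A)^NF,F\rangle$. The
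constant is $c_N$ by \eqref{abelian}. Commuting two covariant derivatives
replaces them by a factor of $F$ or of the curvature of $g$, and so produces
only monomials of lower order. Using the Bianchi identity $d_AF=0$ and
integrating by parts, we conclude that $\cE(A)-c_N\|\nabla^NF\|^2_{L^2}$ is a
finite sum of integrals of monomials of lower order. After further
integrations by parts, we may assume that $s_i\leq N$ in each of them.

Set $f_j=\|\nabla^jF\|_{L^{n/(j+2)}}$ for $0\leq j\leq N$, so that
$f_0=\|F\|_{L^{n/2}}$ and $f_N=\|\nabla^NF\|_{L^2}$. We use Hamilton's
interpolation inequality \cite[\S12]{H}:
$$
\|\nabla S\|^2_{L^q}\leq C\,\|S\|_{L^{q_1}}\|\nabla^2S\|_{L^{q_2}},
\qquad \frac2q=\frac1{q_1}+\frac1{q_2},\quad q\geq 2 .
$$
Its proof is an integration by parts followed by H\"older's inequality. It
therefore applies to sections $S$ of any bundle with a metric connection, and
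$C$ depends only on $n$ and $q$. It gives $f_j^2\leq Cf_{j-1}f_{j+1}$ for
$0<j<N$, and hence
$$
f_j\leq Cf_N^{j/N}f_0^{1-j/N}.
$$
Since $\sum(s_i+2)\leq n$, the inequalities of H\"older and Young bound the
integral of a lower order monomial of type $(k,s)$ by
$$
Cf_N^{s/N}f_0^{k-s/N}\leq\epsilon f_N^2+C_\epsilon f_0^{\theta},
\qquad \theta=2+\frac{2N(k-2)}{2N-s}.
$$
The weight condition gives $2N-s\geq 2(k-2)$, so $2\leq\theta\leq N+2=n/2$.
Choosing $\epsilon$ small proves \eqref{garding}.
\finish

We turn to dimension six. Here we use the conformal invariance of \eqref{E6},
proved in \cite{GPS}.

\bigskip
\noindent
{\it Proof of the lower bound in Theorem~\ref{six}}.
Let $g$ be the unit round metric and $B_s$ a geodesic ball of radius
$s\leq 1$. Pulling $g$ back by a M\"obius dilation gives a metric
$\Omega^2g$ of curvature $1$ with $\Omega\geq(Cs)^{-1}$ on $B_s$. Formula
\eqref{S6} for this metric gives
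$\int\Omega^2|F|_g^2\,dv_g\leq 2\cE(A)$. Hence
\begin{equation}\label{morrey}
s^{-2}\int_{B_s}|F|^2\,dv_g\leq C\,\cE(A).
\end{equation}
The Fefferman-Phong inequality (\cite{F}; see also \cite{CF}) states that, for
$f\geq 0$ and compactly supported Lipschitz functions $u$ on $\R^6$,
$$
\int fu^2\,dx\leq C\sup_{B_s}\Big(s^{-2}\int_{B_s}f^2\,dx\Big)^{1/2}
\int|du|^2\,dx ,
$$
the supremum being over all balls. Together with \eqref{morrey} and a finite
partition of unity, it gives
\begin{equation}\label{FP}
\int_{S^6}|F|\,u^2\,dv_g\leq C\,\cE(A)^{1/2}
\int_{S^6}\big(|du|^2+u^2\big)\,dv_g .
\end{equation}

If the bundle is nontrivial, the Dirac operator twisted by the associated rank
$m$ vector bundle has index $\int\ch_3\neq 0$. So there is a twisted harmonic
spinor $\sigma\neq 0$. The Lichnerowicz formula (see \cite{LM}) yields
$$
\int_{S^6}\Big(|\nabla\sigma|^2+\frac{15}{2}|\sigma|^2\Big)dv_g
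\leq\sqrt{15}\int_{S^6}|F|\,|\sigma|^2\,dv_g .
$$
Apply \eqref{FP} to $u=|\sigma|$ and use $|du|\leq|\nabla\sigma|$. We obtain
$1\leq C\,\cE(A)^{1/2}$, with a constant which depends neither on the bundle
nor on $m$.
\finish

For the upper bound we concentrate an instanton along a 2-sphere, as in the
codimension four bubbling of Yang-Mills fields \cite{T}. The Chern number is
produced by a line bundle over that sphere, and the twisting turns out to cost
arbitrarily little energy.

\bigskip
\noindent
{\it Proof of the upper bound in Theorem~\ref{six}}.
By adding a trivial summand, we may assume that $m=3$. The complement of a
great 3-sphere in $S^6$ is conformal to the product $S^2\times H^4$, whose
factors have curvatures $1$ and $-1$. Our connections will be flat outside a
compact subset of this product, so we may compute \eqref{E6} in the product
metric. For it, $\sP=\frac12(g_{S^2}-g_{H^4})$ and $\sJ=-1$. Split
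$F=F^{S}+F^{\mathrm{mix}}+F^{H}$ according to the product. Then
\begin{equation}\label{product}
\begin{split}
4\,\cE(A)&=\int\big(|\delta_AF|^2-6|F^S|^2-2|F^{\mathrm{mix}}|^2
+2|F^H|^2\big)\\
&\leq\int\big(|\delta_AF|^2+2|F^H|^2\big).
\end{split}
\end{equation}
We use the ball model of $H^4$, with coordinate $y\in\R^4$, $|y|<1$.

Fix $k\in\Z$. Let $L\rightarrow S^2$ be a Hermitian line bundle of degree $k$
with a connection of constant curvature, and let $\nabla^0$ be the induced
$\SU(3)$-connection on $V_0=L\oplus L\oplus L^{-2}$. Every $\SU(3)$-bundle
over $S^2$ is trivial. So there is an $\su(V_0)$-valued 1-form $b$ on $S^2$
such that $\nabla^0+b$ is the product connection of a trivialization.

Choose a smooth function $\varphi:\R\rightarrow[0,1]$ which equals $1$ on
$(-\infty,1]$ and $0$ on $[2,\infty)$. For small $t>0$, set
$$
f(y)=\varphi\Big(\frac{\log|y|}{\log t}\Big),\qquad A_t=\nabla^0+fb .
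$$
Here $V_0$, $\nabla^0$ and $b$ are pulled back to $S^2\times H^4$. The
connection $A_t$ equals $\nabla^0$ for $|y|\leq t^2$. It is the product
connection for $|y|\geq t$, so it extends to a connection on the trivial
bundle over $S^6$.

The curvature of $A_t$ has $F^H=0$ and $F^{\mathrm{mix}}=df\wedge b$, while
$F^S$ is a polynomial in $f$ whose coefficients are smooth forms on $S^2$. It
follows that
$$
|\delta_{A_t}F|\leq C\big(1+|df|+|\nabla^2f|\big),
$$
where $C$ depends on $k$ but not on $t$. On $t^2\leq|y|\leq t$ we have
$|\nabla^jf|\leq C|y|^{-j}|\log t|^{-1}$ for $j=1,2$. Since $H^4$ has
dimension four, the region $|y|\geq t^2$ contributes $O(|\log t|^{-1})$ to the
last integral in \eqref{product}.

It remains to modify $A_t$ in the tube $|y|<t^2$. The instanton of \cite{BPST}
of size $\lambda$ centered at $0$ is a connection on an $\SU(2)$-bundle
$E\rightarrow\R^4$ with $\int|F|^2=8\pi^2$ and $\int\ch_2=\pm1$. Its curvature
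is self-dual or anti-self-dual. So it is Yang-Mills, with the same energy
density $|F|^2dv$, for every metric conformal to the Euclidean one. In the
singular gauge on $\R^4\setminus\{0\}$, its connection form is $O(\lambda^2)$,
together with all derivatives, on compact sets as $\lambda\rightarrow 0$.

Multiply this form by a fixed cutoff function which equals $1$ for
$|y|\leq t^2/3$ and $0$ for $|y|\geq 2t^2/3$. Let $F_\lambda$ be the curvature
of the resulting connection on $E$. For fixed $t$, as $\lambda\rightarrow 0$,
$$
\int_{H^4}|\delta F_\lambda|^2=O(\lambda^4),\qquad
\int_{H^4}|F_\lambda|^2\rightarrow 8\pi^2 ,
$$
and $\int\ch_2(E)$ is still $\pm1$.

In the tube, replace $V_0=(L\otimes\C^2)\oplus L^{-2}$ by
$(L\otimes E)\oplus L^{-2}$, with the tensor product connection on the first
summand. Near $|y|=t^2$ the singular gauge identifies this with
$(V_0,\nabla^0)$. We obtain an $\SU(3)$-bundle $V\rightarrow S^6$ with a
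connection $A_{t,\lambda}$. In the tube, its curvature is the sum of
$F_\lambda$ and the curvature of $\nabla^0$. The latter is parallel, because
$L$ has constant curvature and $\nabla^0$ acts by scalars on each of the two
summands. For the same reason $F_\lambda$ is parallel in the $S^2$ directions.
Hence $F^H=F_\lambda$ and $\delta F=\delta F_\lambda$ in the tube. Now
\eqref{product} gives
$$
\limsup_{\lambda\rightarrow 0}\,4\,\cE(A_{t,\lambda})
\leq 2\cdot 4\pi\cdot 8\pi^2+O(|\log t|^{-1}).
$$

Finally, the Chern-Weil forms $\ch_3$ of $A_{t,\lambda}$ and $A_t$ differ by
$c_1(L)\wedge\ch_2(E)$, which is supported in the tube. Since $A_t$ is a
connection on the trivial bundle, $\int\ch_3(V)=\pm k$, with a sign
independent of $k$. Thus $V$ is independent of $t$ and $\lambda$ up to
isomorphism, and every $\SU(3)$-bundle over $S^6$ arises for some $k$. Letting
$t\rightarrow 0$ gives $\inf\cE\leq 16\pi^3$.
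\finish

\end{document}
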